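\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{microtype}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

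\title{Stein's Equidissection Conjecture for Groups of Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\vspace{-3em}

\begin{abstract}
Krachun recently proved Stein's conjecture: a polygon that can be cut up and reassembled into a square by translations has no dissection into an odd number of triangles of equal area. We show that the conclusion survives when the pieces may also be moved by a group $G$ of area-preserving linear maps, provided that $G$ is $2$-adically discrete and has no element of order $2$. For groups defined over a number field, these two conditions are also necessary. In dimension $p^r$ the analogous conditions at the prime $p$ force the number of simplices to be divisible by $p$, and over a number field discreteness is again necessary.
\end{abstract}

\section{Introduction}

By a \emph{polytope} we mean a nonempty finite union of $d$-simplices in $\R^d$, where $d\ge2$. An \emph{equidissection} cuts a polytope into finitely many simplices of the same volume, and it is \emph{odd} if their number is odd.

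In 1970 Monsky \cite{Mon70} used a $2$-adic valuation to rule out odd equidissections of the square. Mead \cite{Mea79} showed that for the $d$-cube the number of simplices is a multiple of $d!$. Monsky's theorem was later extended to centrally symmetric polygons \cite{Mon90} and to polyominoes \cite{Ste99,Pra02}. Stein \cite{Ste00} conjectured that it holds for every \emph{balanced} polygon, meaning one whose oriented sides in each direction add up to zero. Rudenko settled the case of lattice polygons of odd area \cite{Rud12}, and then that of dissections with rational vertices \cite{Rud14}. The full conjecture was proved by Krachun \cite{Kra26}.

By a theorem of Hadwiger and Glur \cite{HG51}, a polygon is balanced exactly when it can be cut up and reassembled into a square by translations. We ask which further motions can be allowed. Half-turns cannot, since with their help a single triangle becomes a parallelogram.

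Let $G$ be a subgroup of $\SL_d^\pm(\R)$, the group of matrices of determinant $\pm1$. Call a polytope \emph{$G$-balanced} if it has a dissection into simplices $S_j$ such that, for suitable $g_j\in G$ and $t_j\in\R^d$, the simplices $g_jS_j+t_j$ form a dissection of a cube. For a prime $p$, say that $G$ has \emph{property $(\mathrm S_p)$} if $p$ divides the number of simplices in every equidissection of every $G$-balanced polytope. Krachun's theorem says that the trivial subgroup of $\SL_2^\pm(\R)$ has property $(\mathrm S_2)$.

We call $G$ \emph{$p$-adically discrete} if the field generated by its matrix entries has an embedding into a finite extension $E$ of $\Q_p$ under which $G$ becomes a discrete subgroup of $\GL_d(E)$. Our main results are the following theorem and its converse.

\begin{theorem}\label{thm:main}
Let $d$ be a power of a prime $p$. If $G\subseteq\SL_d^\pm(\R)$ is $p$-adically discrete and has no element of order $p$, then $G$ has property $(\mathrm S_p)$.
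\end{theorem}

\begin{theorem}\label{thm:converse}
Let $K\subset\R$ be a number field, and suppose that $G\subseteq\SL_d^\pm(K)$ has property $(\mathrm S_p)$. Then $d$ is a power of $p$ and $G$ is $p$-adically discrete. If $d\le3$, then moreover $G$ has no element of order $p$. These conclusions hold even if $(\mathrm S_p)$ is assumed only for polytopes homeomorphic to a ball.
\end{theorem}

Over number fields, this decides property $(\mathrm S_p)$ for all groups in dimensions two and three, and for all groups without elements of order $p$ in every dimension. In the plane the answer reads as follows.

\begin{corollary}\label{cor:plane}
\begin{enumerate}
\item[(i)] Let $K\subset\R$ be a number field and $G\subseteq\SL_2^\pm(K)$. No $G$-balanced polygon has an odd equidissection if and only if $G$ has no element of order $2$ and is discrete in $\GL_2(K_\nu)$ for some place $\nu$ above $2$.
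\item[(ii)] The group generated by $g\in\SL_2(\R)$ has property $(\mathrm S_2)$ if and only if either $g$ has finite odd order, or $\tr g$ is not a root of an integer polynomial with odd leading coefficient.
\end{enumerate}
\end{corollary}

\begin{example}
The rotation through $\arccos\frac14$ may be allowed, but the rotation through $\alpha=\arccos\frac35$ may not. For an explicit counterexample, take the kite with vertices $(\pm4,0)$, $(0,8)$, $(0,-3)$. Rotating the triangle $(0,8),(-4,0),(0,3)$ through $\alpha$ about $(0,8)$ turns the kite into a balanced hexagon. Yet the horizontal diagonal cuts the kite into triangles of areas $32$ and $12$, which gives an equidissection into eleven triangles.
\end{example}

Theorem~\ref{thm:main} applies to large groups, including almost every finitely generated subgroup of $\SL_2(\R)$ and some dense subgroups of $\mathrm{SO}(3)$; see Example~\ref{ex:groups}. The next result gives further groups, and shows that the number field hypothesis in Theorem~\ref{thm:converse} cannot be dropped.

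\begin{theorem}\label{thm:abelian}
Let $G\subseteq\SL_2(\R)$ be an abelian group with no element of trace zero, and suppose that
\[
\tfrac12\notin\Z\bigl[\,1/\tr g : g\in G,\ g\ne1\,\bigr].
\]
Then $G$ has property $(\mathrm S_2)$. In particular, the group generated by all rotations of odd order and all rotations through an algebraic number of radians has property $(\mathrm S_2)$.
\end{theorem}

We leave two questions open. We have no classification of all groups with transcendental entries, and for $d\ge4$ we do not decide whether elements of order $p$ can ever be allowed.

The idea of sorting triangles by the lattices spanned by their sides is due to Rudenko \cite{Rud14}. Krachun \cite{Kra26} combined it with a cancellation over the residue field and an induction on the valuation. We keep the lattices and the cancellation, but replace the induction by reducing Hadwiger's edge invariant at all lattices at once. The resulting invariant is a sum of independent local terms, and discreteness allows us to choose these terms equivariantly. For the converse, we show that any invariant that counts simplices modulo $p$ is $p$-adically continuous. A non-discrete group then makes it behave as if it were invariant under a shear, and this leads to a contradiction.

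Section~\ref{sec:valued} constructs the invariant, and Section~\ref{sec:main} deduces Theorems~\ref{thm:main} and~\ref{thm:abelian}. Section~\ref{sec:counting} studies arbitrary counting invariants, and Section~\ref{sec:converse} deduces Theorem~\ref{thm:converse} and Corollary~\ref{cor:plane}.

\section{Simplices over valued fields}\label{sec:valued}

Let $V$ be a $d$-dimensional vector space over any field, equipped with a determinant form. Let $\Fl(V)$ be its set of complete flags. For a basis $u_1,\dots,u_d$ put
\[
[u_1,\dots,u_d]=\sum_{\sigma}\sgn(\sigma)\,\bigl(\langle u_{\sigma1}\rangle\subset\langle u_{\sigma1},u_{\sigma2}\rangle\subset\cdots\bigr)\in\Z[\Fl(V)],
\]
where $\sigma$ runs over all permutations. For linearly dependent nonzero vectors let the symbol be zero. These symbols generate the \emph{Steinberg module} $\St(V)\subseteq\Z[\Fl(V)]$. We use its standard presentation \cite[Theorem~3.1]{LS76}, \cite[Corollary~2]{KS14}. The defining relations say that the symbol is antisymmetric, is unchanged by rescaling a vector, vanishes on dependent vectors, and satisfies
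\begin{equation}\label{eq:steinberg}
\sum_{i=0}^d(-1)^i[u_0,\dots,\widehat{u_i},\dots,u_d]=0
\end{equation}
for all nonzero $u_0,\dots,u_d$.

In this section a simplex is an affinely independent tuple $\Delta=(v_0,\dots,v_d)$ in $V$, and $\det\Delta=\det(v_1-v_0,\dots,v_d-v_0)$. For a permutation $\sigma$ of $\{0,\dots,d\}$, let $\Phi_\sigma$ be the flag spanned successively by $v_{\sigma1}-v_{\sigma0},\ v_{\sigma2}-v_{\sigma0}$, and so on. Define
\[
C_i(\Delta)=\sum_{\sigma0=i}\sgn(\sigma)\Phi_\sigma=(-1)^i\,[v_j-v_i]_{j\ne i},
\qquad
h(\Delta)=\sum_{i=0}^d v_i\otimes C_i(\Delta)\in V\otimes_\Z\St(V).
\]
Exchanging $\sigma0$ and $\sigma1$ does not change $\Phi_\sigma$. Hence $\sum_iC_i(\Delta)=0$, and $h$ is translation invariant. Over $\R$, the element $h(\Delta)$ collects the Hadwiger invariants attached to edges; see \cite{JT78,Sah79}.

Let $W(V)$ be the subgroup generated by all $h(\Delta)$. A linear map $g$ of determinant $\pm1$ acts by $g\cdot(v\otimes s)=\det(g)\,gv\otimes gs$, so that $g\cdot h(\Delta)=\det(g)h(g\Delta)$.

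Now let $K$ be a field with a valuation $\nu$, valuation ring $\OO$, maximal ideal $\mm$ and residue field $k$, and let $V=K^d$. A \emph{lattice} will always mean an $\OO$-submodule of $V$ with a basis whose determinant is a unit. A bar denotes reduction modulo $\mm$. Our goal here is the following statement.

\begin{theorem}\label{thm:invariant}
Suppose that $\nu$ is discrete, that $k$ has characteristic $p$, and that $d$ is a power of $p$. Let $G\subseteq\SL_d^\pm(K)$ be a group in which the stabiliser of each lattice is finite of order prime to $p$. Then for every additive map $\chi:k\to\Q/\Z$ there is a $G$-invariant homomorphism $\Theta:W(V)\to\Q/\Z$ such that
\[
\Theta(h(\Delta))=\chi\bigl(\overline{\det\Delta}\bigr)\qquad\text{whenever }\det\Delta\in\OO.
\]
\end{theorem}

We need two propositions. The first takes the place of the quadratic form used over the residue field in \cite{Kra26}. Its proof is the volume formula of Brion and Lawrence \cite{Bri88,Law91}, read in characteristic $p$.

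\begin{proposition}\label{prop:residue}
Let $k$ have characteristic $p$, and let $U$ be a $k$-vector space with a determinant form whose dimension $d$ is a power of $p$. There is a homomorphism $\delta:W(U)\to k$ with $\delta(h(\Delta))=\det\Delta$ for every simplex $\Delta$.
\end{proposition}

\begin{proof}
Choose coordinates on $U$ and indeterminates $\xi_1,\dots,\xi_d$. Put $\xi(u)=\sum_i\xi_iu^{(i)}$, which is nonzero for $u\neq0$. The rule
\[
\omega[u_1,\dots,u_d]=\frac{\det(u_1,\dots,u_d)}{\xi(u_1)\cdots\xi(u_d)}
\]
defines a homomorphism $\St(U)\to k(\xi_1,\dots,\xi_d)$. Indeed, it respects \eqref{eq:steinberg} by Cramer's rule, and the other relations are clear. As $d$ is a power of $p$, the map $v\mapsto\xi(v)^d$ is additive. We may therefore define $\delta(v\otimes s)=(-1)^d\xi(v)^d\omega(s)$. With $z_i=\xi(v_i)$, Lagrange interpolation gives
\[
\delta(h(\Delta))=\det\Delta\cdot\sum_{i=0}^d\frac{z_i^d}{\prod_{j\ne i}(z_i-z_j)}=\det\Delta.\qedhere
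\]
\end{proof}

For a lattice $L$, the $k$-vector space $\bar L=L/\mm L$ inherits a determinant form. Each line in $V$ is spanned by a vector of $L\setminus\mm L$, and so reduces to a line in $\bar L$. Reducing the lines in a symbol respects all the defining relations, and gives a homomorphism $\St(V)\to\St(\bar L)$. We obtain a map
\[
\rho_L:V\otimes\St(V)\longrightarrow M_L:=(V/\mm L)\otimes\St(\bar L).
\]
Since $\St(\bar L)$ is torsion-free, $W(\bar L)\subseteq\bar L\otimes\St(\bar L)$ is a subgroup of $M_L$.

\begin{proposition}\label{prop:reduction}
Let $\Delta$ be a simplex in $V$, and let $\nu$ be any valuation.
\begin{enumerate}
\item[(i)] If $\det\Delta\in\mm$, then $\rho_Lh(\Delta)=0$ for every lattice $L$.
\item[(ii)] If $\det\Delta$ is a unit, then $\rho_Lh(\Delta)=0$ unless $L$ is spanned by the edges of $\Delta$. For that lattice, $\rho_Lh(\Delta)=h(\bar\Delta)$, where $\bar\Delta$ is the reduction of $\Delta-v_0$.
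\item[(iii)] If $\nu$ is discrete, then $\rho_Lh(\Delta)=0$ for all but finitely many $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\rho_Lh(\Delta)\ne0$. Then some $C_i(\Delta)$ has nonzero reduction, and after renumbering we may take $i=0$. This means that $v_j-v_0=a_je_j$ for a basis $e_1,\dots,e_d$ of $L$ and scalars $a_j\in K^\times$. Thus
\[
h(\Delta)=\sum_{j\ge1}a_je_j\otimes C_j(\Delta).
\]
If $\nu(a_l)>\nu(a_j)$ for some $l$, then the lines of $v_0-v_j$ and $v_l-v_j$ both reduce to $k\bar e_j$, so $C_j(\Delta)$ reduces to zero. Hence only the indices $j$ maximising $\nu(a_j)$ contribute to $\rho_Lh(\Delta)$. If this maximum were positive, their vectors $a_je_j$ would lie in $\mm L$, and nothing would contribute. Therefore
\[
\nu(a_j)\le0\quad\text{for all }j,\qquad\sum_j\nu(a_j)=\nu(\det\Delta).
\]
This is impossible in case (i). In case (ii) it makes every $a_j$ a unit, and the formula for $\rho_Lh(\Delta)$ follows from the definitions. In case (iii) it leaves finitely many choices for the vertex and the values $\nu(a_j)$, and these determine $L$.
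\end{proof}

\begin{remark}\label{rem:any}
Suppose that $d$ is a power of $p=\operatorname{char}k$, and let $\delta_L:W(\bar L)\to k$ be the map of Proposition~\ref{prop:residue}. For any valuation, $\sum_L\delta_L\rho_L$ is defined on the subgroup generated by the $h(\Delta)$ with $\det\Delta\in\OO$. It sends each such $h(\Delta)$ to $\overline{\det\Delta}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:invariant}]
An element $g\in G$ induces an isomorphism $M_L\to M_{gL}$, by the same formula as its action on $V\otimes\St(V)$. This isomorphism is compatible with $\rho_L$ and $\rho_{gL}$. It carries $W(\bar L)$ onto $W(\overline{gL})$ and is compatible with $\delta_L$ and $\delta_{gL}$, because $\det(g)^2=1$.

Choose one lattice $L$ in each $G$-orbit, and let $G_L$ be its stabiliser. As $\Q/\Z$ is divisible, $\chi\delta_L$ extends to a homomorphism $\psi:M_L\to\Q/\Z$. Take an integer $m$ with $m|G_L|\equiv1\pmod p$, and put
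\[
\varphi_L=m\sum_{g\in G_L}\psi\circ g.
\]
This map is $G_L$-invariant, and it still extends $\chi\delta_L$ since $p\chi=0$. So $\varphi_{gL}=\varphi_L\circ g^{-1}$ is well defined and extends $\chi\delta_{gL}$. Finally, set
\[
\Theta(w)=\sum_L\varphi_L(\rho_Lw),
\]
where $L$ now runs over all lattices. The sum is finite by Proposition~\ref{prop:reduction}(iii) and is $G$-invariant by construction. It has the required values by parts (i) and (ii).
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:abelian}}\label{sec:main}

To apply $h$ to a geometric simplex in $\R^d$, we order its vertices so that the determinant is positive. Then $h(gS+t)=g\cdot h(S)$ for $g\in\SL_d^\pm(\R)$. The following fact is classical, and we include the short proof.

\begin{proposition}\label{prop:additive}
The sum of $h$ over the simplices of a dissection of a polytope $P$ depends only on $P$. It is zero if $P$ is a cube.
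\end{proposition}

\begin{proof}
For each flag $\Phi$ fix a positively oriented basis $e_1,\dots,e_d$ whose initial segments span its members $\Phi_1\subset\dots\subset\Phi_d$. For $x\in\R^d$ put
\[
b(P,x,\Phi)=\lim_{t\to0^+}\sum_{\varepsilon\in\{\pm1\}^d}\varepsilon_1\cdots\varepsilon_d\;\mathbf 1_P\bigl(x+\varepsilon_1te_1+\dots+\varepsilon_dt^de_d\bigr).
\]
For small $t>0$ these points avoid any given hyperplane, so $b$ is additive under dissection.

Let $P=\Delta$ be a simplex. The sum over $\varepsilon_d$ vanishes unless $\Delta$ has a facet in $x+\Phi_{d-1}$. In that case it leaves the analogous expression for the facet, with a sign recording the side on which $\Delta$ lies. Iterating, we find that $b(\Delta,x,\Phi)=\sgn\sigma$ if $(x,\Phi)=(v_{\sigma0},\Phi_\sigma)$ for some $\sigma$, and that it is zero otherwise. Thus $h(\Delta)=\sum_{x,\Phi}b(\Delta,x,\Phi)\,x\otimes\Phi$, which proves the first claim.

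For a cube $C$ we have $h(2C)=2h(C)$ by the definition of $h$, and $h(2C)=2^dh(C)$ by dissection. Since $\R^d\otimes\St(\R^d)$ is torsion-free, $h(C)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta_1,\dots,\Delta_n$ be an equidissection of a $G$-balanced polytope, rescaled so that $\det\Delta_i=1$. Let $S_j,g_j,t_j$ be as in the definition of $G$-balancedness. By Proposition~\ref{prop:additive},
\begin{equation}\label{eq:balanced}
\sum_ih(\Delta_i)=\sum_jh(S_j),\qquad\sum_jg_j\cdot h(S_j)=0.
\end{equation}

Let $K_0$ be the field generated by the entries of $G$. The embedding $K_0\to E$ that makes $G$ discrete induces a discrete valuation on $K_0$. Obtain $K$ from $K_0$ by adjoining the coordinates of the vertices of all $\Delta_i$ and $S_j$. The valuation extends to a discrete valuation of $K$: use the Gauss extension for a transcendence basis, and then any extension to the remaining finite extension. The identities \eqref{eq:balanced} hold in $W(K^d)$, since $K^d\otimes\Z[\Fl(K^d)]$ embeds in $\R^d\otimes\Z[\Fl(\R^d)]$.

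The stabiliser in $G$ of a lattice in $K^d$ has bounded entries, so it is relatively compact in $\GL_d(E)$. It is therefore finite, and its order is prime to $p$ by Cauchy's theorem. Apply Theorem~\ref{thm:invariant} with any $\chi$ satisfying $\chi(1)=1/p$. By \eqref{eq:balanced} we have, in $\Q/\Z$,
\[
\frac np=\sum_j\Theta(h(S_j))=\sum_j\Theta(g_j\cdot h(S_j))=0.\qedhere
\]
\end{proof}

\begin{example}\label{ex:groups}
(a) Suppose that the entries of $g_1,\dots,g_r\in\SL_2(\R)$ generate a field of transcendence degree $3r$, as they do for almost every tuple. The tuples in $\SL_2(\Q_2)^r$ that freely generate a discrete group contain a nonempty open set, given by Schottky groups \cite[Chapter~I]{GvdP80}. This open set contains a tuple of transcendence degree $3r$, to which $(g_1,\dots,g_r)$ is carried by a field embedding. Hence $\langle g_1,\dots,g_r\rangle$ has property $(\mathrm S_2)$.

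(b) The rotations of $\R^3$ through $\arccos\frac13$ about two coordinate axes generate a dense free subgroup $G$ of $\mathrm{SO}(3)$ \cite{Swi58}, familiar from the Banach--Tarski paradox. Its elements have entries in $\Z[\sqrt2,\frac13]$, and their Galois conjugates are orthogonal too. So only finitely many of them have entries in $\Z[\sqrt2]$. As $3$ is inert in $\Q(\sqrt2)$, the group $G$ is $3$-adically discrete, and it has property $(\mathrm S_3)$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
By Chevalley's extension theorem, there is a valuation ring $\OO$ of $\mathbb C$ with $2\in\mm$ that contains the given ring. Thus $\tr g\notin\mm$ for $g\ne1$, and so the eigenvalues $\lambda^{\pm1}$ of such a $g$ satisfy $\lambda^2\notin1+\mm$. In particular they are distinct, and $G$ is diagonal in some basis of $\mathbb C^2$ of determinant $1$. We write vectors as $(x,y)$ in this basis.

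Choose an additive map $\chi:\OO\to\frac12\Z/\Z$ with $\chi(\mm)=0$ and $\chi(1)=\frac12$. Compose the homomorphism of Remark~\ref{rem:any} with $\chi$, and extend the result to $\mathbb C^2\otimes\Z[\Fl(\mathbb C^2)]$. Let $\theta_0(u)$ be its value at $u\otimes\langle u\rangle$, and let $\theta_0(0)=0$. For a triangle, $-h$ is the sum of $u\otimes\langle u\rangle$ over the oriented sides $u$. Hence $\theta_0$ is additive on each line through the origin, and
\[
\theta_0(u)+\theta_0(v)-\theta_0(u+v)=\chi(\det(u,v))\qquad\text{if }\det(u,v)\in\OO.
\]
These properties persist when we subtract the additive function $(x,y)\mapsto\theta_0(x,0)+\theta_0(0,y)$. After doing so, we have $\theta_0(x,y)=\chi(xy)$ whenever $xy\in\OO$.

Divide the vectors with $xy\ne0$ into \emph{sectors} according to the class of $x/y$ in $\mathbb C^\times/(1+\mm)$. The group $G$ permutes the sectors freely. Choose one sector in each orbit, and put $\theta(u)=\theta_0(gu)$, where $g\in G$ moves $u$ into a chosen sector. Put $\theta=0$ on the axes. Then $\theta$ is $G$-invariant and additive on lines. If $u=(x,y)$ has $xy\in\OO$, then $\theta(u)=\theta_0(gu)$ for every $g\in G$.

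Consider a triangle of determinant $1$. Suppose that two of its sides $(x,y)$ and $(x',y')$ satisfy $xy,x'y'\notin\OO$. Then $xy'$ and $x'y$ differ by $\pm1$ and their product is not in $\OO$. Their ratio thus lies in $1+\mm$, and the two sides belong to the same sector. In all cases, then, there is a single $g\in G$ with $\theta(u)=\theta_0(gu)$ for all three sides $u$. The sum of $\theta$ over the sides is therefore $\frac12$.

The sum of $\theta$ over the oriented boundary of a polygon is additive under dissection, is invariant under $G$ and translations, and vanishes on squares. For a $G$-balanced polygon cut into $n$ triangles of determinant $1$, it equals both $0$ and $n/2$ in $\Q/\Z$. So $n$ is even.

For the last assertion it suffices to treat the group generated by a rotation of odd order and by the rotations through $\Q$-linearly independent algebraic angles $\alpha_1,\dots,\alpha_r$. By the Lindemann--Weierstrass theorem, the numbers $e^{i\alpha_j}$ are algebraically independent. Take an extension of the $2$-adic Gauss valuation in these variables. An eigenvalue $\lambda$ of any $g\ne1$ is then a unit with residue different from $1$. Hence $\tr g=\lambda+\lambda^{-1}$ is a unit, and the hypothesis holds.
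\end{proof}

The rotations through $1$ and $\sqrt2$ generate a diagonalisable group of rank two. It is not $2$-adically discrete, since $E^\times$ is the product of $\Z$ and a compact group. This is why Theorem~\ref{thm:converse} needs a hypothesis on the entries.

\section{Counting invariants}\label{sec:counting}

Let $\Pi(\R^a)$ be the abelian group generated by the classes $[P]$ of polytopes in $\R^a$, modulo dissection and translation. Here $a\ge1$. We use two classical facts \cite{Had57,JT78,Sah79}.
\begin{enumerate}
\item[($\Pi1$)] Polytopes with the same class are equidecomposable by translations, and parallelepipeds of equal volume have the same class.
\item[($\Pi2$)] The group $\Pi(\R^a)$ is a direct sum of $\Q$-vector spaces $\Pi_1,\dots,\Pi_a$, and dilation by a rational $s>0$ acts on $\Pi_i$ as multiplication by $s^i$.
\end{enumerate}

Fix a prime $p$. Let $R=\Z_{(p)}$, and let $\chi:R\to\Q/\Z$ be the additive map with $\chi(pR)=0$ and $\chi(1)=1/p$. A \emph{counting invariant} is a homomorphism $\Theta:\Pi(\R^d)\to\Q/\Z$ that vanishes on parallelepipeds and satisfies $\Theta(\Delta)=\chi(d!\vol\Delta)$ for every simplex with $d!\vol\Delta\in R$.

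\begin{theorem}\label{thm:counting}
Let $K\subset\R$ be a number field, and suppose that $G\subseteq\SL_d^\pm(K)$ preserves a counting invariant. Then $d$ is a power of $p$ and $G$ is $p$-adically discrete. If $d\le3$, then $G$ has no element of order $p$.
\end{theorem}

Fix a counting invariant $\Theta$. For any $(d+1)$-tuple $\Delta$ of points, let $\theta(\Delta)$ be the value of $\Theta$ on its convex hull, multiplied by the sign of $\det\Delta$. If $\Delta$ is degenerate, put $\theta(\Delta)=0$. Then $\theta$ is alternating and translation invariant, and $\theta(\Delta)=\chi(\det\Delta)$ when $\det\Delta\in R$. Moreover,
\begin{equation}\label{eq:cocycle}
\sum_{i=0}^{d+1}(-1)^i\theta(v_0,\dots,\widehat{v_i},\dots,v_{d+1})=0,
\end{equation}
because the corresponding sum of signed indicator functions vanishes almost everywhere.

Let $\A$ be the field of real algebraic numbers. Call $x\in\A$ \emph{small} if $x/(d!\,p^2)$ is integral over $R$. Equivalently, $\nu(x)\ge\nu(d!\,p^2)$ for every extension $\nu$ of the $p$-adic valuation to $\A$. We write $E_{ij}(s)$ for the elementary matrix with entry $s$ in position $(i,j)$.

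We prepare the proof of Theorem~\ref{thm:counting} with three propositions. The first is the continuity statement mentioned in the introduction.

\begin{proposition}\label{prop:small}
If $\Delta$ has vertices in $\A^d$ and $\det\Delta-r$ is small for some $r\in R$, then $\theta(\Delta)=\chi(r)$.
\end{proposition}

\begin{proof}
Fix a real number field $F$ containing the coordinates of $\Delta$. All points below lie in $F^d$. For $x,y\in F$ write $x\perp y$ if
\[
D:=\theta(a,a+xe,b+ye,w)-\theta(a,a+xe,b,w)=0
\]
for all points $a,b$, vectors $e$ and $(d-2)$-tuples of points $w$ such that the simplex $(a,a+e,b,w)$ has determinant $\pm1$. The set $x^\perp=\{y:x\perp y\}$ is an additive group, and it equals $F$ if $x\in R$.

Put $a'=a+xe$ and $b'=b+ye$. On the plane through $a$, $a+e$ and $b$, the function $\tau=\theta(\cdot,\cdot,\cdot,w)$ satisfies the two-dimensional version of \eqref{eq:cocycle}, since the other terms of \eqref{eq:cocycle} are degenerate. Hence $D=\tau(b,b',a)-\tau(b,b',a')$, and the relation $\perp$ is symmetric. It follows that $R\subseteq x^\perp$ and that $(x+m)^\perp=x^\perp$ for $m\in R$.

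If $x\ne y$, the lines $ab$ and $a'b'$ meet at $z=a+\frac{x}{x-y}(b-a)$, and
\[
D=-\tau(z,a,b')-\tau(z,a',b).
\]
These two simplices have opposite determinants $\pm xy/(x-y)$. So $x\perp y$ whenever $xy/(x-y)\in R$. For $x\notin R$ and $r\in R$ this applies to $y=rx/(x+r)=r-r^2/(x+r)$, and gives $r^2/(x+r)\in x^\perp$. Now replace $x$ by $x+m-r$, and note that the squares generate $R$ additively. We obtain
\begin{equation}\label{eq:perp}
\frac r{x+m}\in x^\perp\qquad(r,m\in R,\ x+m\ne0).
\end{equation}

Let $c\ne0$ generate $F$ over $\Q$, with $c/p^2$ integral over $R$. For a matrix $M$, let $\theta(M)$ be the value of $\theta$ on the origin followed by the columns of $M$. Consider the group
\[
\Gamma=\{\gamma\in\SL_d(F):\theta(M\gamma)=\theta(M)\text{ for all $M$ over $F$ with }\det M=c\}.
\]
By the definition of $\perp$, it contains $E_{ij}(y/c)$ for every $y\in c^\perp$. Put $t=1-4/c^2$. By \eqref{eq:perp},
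\[
\frac2t=2+\frac2{c-2}-\frac2{c+2}\in c^\perp.
\]
Hence $\Gamma$ contains
\[
E_{ji}\Bigl(\frac2{ct}\Bigr)E_{ij}\Bigl(\frac2c\Bigr)E_{ji}\Bigl(-\frac2c\Bigr)E_{ij}\Bigl(-\frac2{ct}\Bigr),
\]
which is diagonal, with entries $t$ and $t^{-1}$ in positions $i$ and $j$. Conjugating by its powers, we get $E_{ij}(t^{2n}y/c)\in\Gamma$ for all $y\in c^\perp$ and $n\ge0$.

By partial fractions, the elements $1/(c+m)$ span $F$ over $\Q$. So \eqref{eq:perp} shows that $c^\perp$ contains every element of $F$ of sufficiently large valuation at all places above $p$. Since $t$ has negative valuation at all these places, $\bigcup_nt^{2n}c^\perp=F$. Thus $\Gamma$ contains all elementary matrices and equals $\SL_d(F)$.

Consequently $\Theta$ takes a single value on the simplices in $F^d$ of determinant $\pm c$. As $d!$ of them form a parallelepiped, this value is killed by $d!$. Subdividing an edge shows that $\theta$ vanishes on all simplices of determinant $d!\,c$.

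The numbers $x\in F$ such that $\theta$ vanishes on all tuples of determinant $x$ form a group, by \eqref{eq:cocycle} applied with an extra point on the line of an edge. Every small element of $F$ is a difference of two numbers $d!\,c$ as above, so this group contains all of them. Splitting $\Delta$ in the same way into parts of determinants $r$ and $\det\Delta-r$ finishes the proof. (If $\det\Delta=0$, then $r$ is small and $\chi(r)=0$.)
\end{proof}

For $d\times d$ matrices $A$ and $B$, a \emph{mixed minor} is a $d\times d$ minor of $(A\mid B)$ that uses columns of both.

\begin{proposition}\label{prop:split}
Let $A,B$ be matrices over $\A$ whose mixed minors are all small. For every tuple $\Delta$ in $\Z^d$,
\[
\theta((A+B)\Delta)=\theta(A\Delta)+\theta(B\Delta).
\]
If $\det B$ is also small, then $\theta((A+B)\Delta)=\theta(A\Delta)$.
\end{proposition}

\begin{proof}
For $(d+1)$-tuples $x,y$ in $\Z^d$ put $f(x,y)=\theta(Ax_0+By_0,\dots,Ax_d+By_d)$. If $x$ and $y$ are both degenerate, this tuple has small determinant by the Cauchy--Binet formula, so $f(x,y)=0$.

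Suppose that $x$ is degenerate, and replace its entries by $x_0$ one at a time. By \eqref{eq:cocycle}, each step changes $f$ by a sum of terms $\pm f(x',y')$. Here $x'$ consists of entries of $x$, and $y'$ has a repeated entry, so these terms vanish. By translation invariance, $f(x,y)=f(0,y)$ for degenerate $x$.

Now let $x$ be arbitrary, and replace the entries of $y$ by $0$ one at a time. Each step changes $f(x,y)-f(0,y)$ by a sum of terms $\pm(f(x',y')-f(0,y'))$ in which $x'$ has a repeated entry. These vanish by the previous paragraph. Hence $f(x,y)=f(x,0)+f(0,y)$, and we take $x=y=\Delta$. The last claim follows from Proposition~\ref{prop:small}.
\end{proof}

\begin{proposition}\label{prop:product}
Let $X\subset\R^a$ and $Y\subset\R^b$ be the standard simplices, where $a,b\ge1$ and $a+b=d$. Then $\Theta(A(X\times Y))=0$ for every $A\in\GL_d(\A)$. Consequently $d$ is a power of $p$, and
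\begin{equation}\label{eq:linear}
\Theta(n\Delta)=n\Theta(\Delta)
\end{equation}
for every simplex $\Delta$ with vertices in $\A^d$ and every integer $n\ge1$.
\end{proposition}

\begin{proof}
Put $f(A)=\Theta(A(X\times Y))$. We first show that
\begin{equation}\label{eq:torus}
f\bigl(A\diag(sI_a,tI_b)\bigr)=f(A)\qquad\text{for }s,t\in\Q_{>0}\text{ with }s^at^b=1.
\end{equation}
The rule $[P]\otimes[Q]\mapsto\Theta(A(P\times Q))$ defines a homomorphism $\beta$ on the $\Q$-vector space $\Pi(\R^a)\otimes\Pi(\R^b)$. Decompose $[X]\otimes[Y]=\sum Z_{ij}$ according to ($\Pi2$). The left side of \eqref{eq:torus} is $\sum\beta(s^it^jZ_{ij})$. If $(i,j)$ is proportional to $(a,b)$, then $s^it^j=1$. So it suffices to show that $\beta(\lambda Z_{ij})=0$ for every other pair $(i,j)$ and every $\lambda\in\Q$.

By Vandermonde interpolation, there is an integer $q\ge1$ such that $qZ_{ij}$ is an integer combination of the classes $[mX]\otimes[nY]$ with $1\le m,n\le d$. Dilate the two factors by $\sigma,\tau\in\Q_{>0}$. Since $mX\times nY$ can be triangulated with integer vertices, Proposition~\ref{prop:small} gives $\beta(q\sigma^i\tau^jZ_{ij})=0$ whenever $\sigma^a\tau^b\det A$ is small. As $(i,j)$ and $(a,b)$ are linearly independent, there are integers $k,l$ with $ak+bl$ arbitrarily large and $ik+jl$ arbitrarily negative. Take $\sigma=p^k/N$ and $\tau=p^l$, where $N$ is the prime-to-$p$ part of the denominator of $\lambda/q$. Then $\sigma^a\tau^b\det A$ is small and $\lambda$ is an integer multiple of $q\sigma^i\tau^j$. This proves \eqref{eq:torus}.

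Fix $\delta\in\A^\times$, and consider the group of those $\gamma\in\SL_d(\Q)$ with $f(A\gamma)=f(A)$ for all $A$ of determinant $\delta$. By Proposition~\ref{prop:split}, it contains $E_{ij}(s)$ whenever $s$ has sufficiently large $p$-adic valuation. Conjugating by the matrices in \eqref{eq:torus}, we see that it contains all $E_{ij}(s)$ with $i\le a<j$ or $j\le a<i$. These generate $\SL_d(\Q)$. Thus, for fixed $A$ and $\gamma\in\GL_d(\Q)$, the value $f(A\gamma)$ depends only on $\det\gamma$.

Both $X\times Y$ and a rational box of the same volume can be cut into $a!\,b!$ translates of polytopes $\gamma(X\times Y)$ with $\gamma\in\GL_d(\Q)$ and $\det\gamma=1/(a!\,b!)$. For the former subdivide an edge of $X$, and for the latter triangulate the two factors of the box. So $f(A)$ is the value of $\Theta$ on a parallelepiped, which is zero.

The product $X\times Y$ can be cut into $\binom da$ simplices of determinant $\pm1$. Hence $p\mid\binom da$ for $0<a<d$, and $d$ is a power of $p$. Finally, cut the simplex $\{n+1\ge x_1\ge\dots\ge x_d\ge0\}$ according to the number of coordinates exceeding $1$. Applying an affine map, we see that $(n+1)\Delta$ consists of translates of $n\Delta$ and $\Delta$ together with $d-1$ products of simplices. This gives \eqref{eq:linear}.
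\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counting}]
We know that $d$ is a power of $p$. Let $\nu_1,\dots,\nu_s$ be the places of $K$ above $p$, and suppose that $G$ is discrete at none of them. Let $u=E_{21}(1)$, the shear that adds $x_1$ to $x_2$.

We claim that for each $j$ there are an element $g_j\in G$ of determinant $1$ and a matrix $B_j$ over $\A$ of determinant $1/p$ such that
\[
B_j^{-1}g_jB_j=u+T_j,
\]
where the entries of $T_j$ have valuation at least $\nu(d!\,p^3)$ for every extension $\nu$ of $\nu_j$ to $\A$.

To see this, take $g=1+X\in G\setminus\{1\}$ very close to $1$ at $\nu_j$. Then $\det g=1$ and $g$ is not scalar. After a change of basis in $\SL_d(\Z)$, we may assume that $x=X_{21}$ is nonzero and has the least valuation among the off-diagonal entries of $X$. Make a further change of basis by $\diag(1,|x|,|x|^{1/2},\dots,|x|^{1/2})$, where $|x|$ is the real absolute value. The entry $X_{21}$ becomes $\pm1$, the other off-diagonal entries have valuation at least $\nu(x)/2$, and the diagonal is unchanged. So $g$ becomes as close to $u^{\pm1}$ as we wish. Replacing $g$ by $g^{-1}$ if necessary, and multiplying the change of basis by a scalar, proves the claim.

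By weak approximation, choose $e_j\in K$ very close to $1$ at $\nu_j$ and very close to $0$ at the other $\nu_i$. Put $A_j=e_jB_j$ and $A=\sum_jA_j$. If the approximation is close enough, the following numbers are small:
\begin{enumerate}
\item[(a)] the mixed minors of $A_1+\dots+A_{j-1}$ and $A_j$, since each of their terms involves two distinct $e_i$;
\item[(b)] the difference $\det A-1/p$, since $\det A$ is $\sum_je_j^d/p$ plus terms of the same kind;
\item[(c)] the minors of $(A_ju\mid A_jT_j)$ of size $d$ that use a column of $A_jT_j$, since they are $e_j^d/p$ times the corresponding minors of $(u\mid T_j)$.
\end{enumerate}
Let $\Delta$ have integer vertices. Since $g_jA_j=A_ju+A_jT_j$, statement (c) and Proposition~\ref{prop:split} give $\theta(A_j\Delta)=\theta(g_jA_j\Delta)=\theta(A_ju\Delta)$. Summing over $j$ and using (a), we find
\begin{equation}\label{eq:shear}
\theta(A\Delta)=\theta(Au\Delta).
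\end{equation}

Now consider the pyramid
\[
Q=\{x\in\R^d:\ 0\le x_2\le x_1\le1,\quad 0\le x_d\le\dots\le x_3\le x_1\},
\]
where the second chain is absent if $d=2$. It consists of $d-1$ integer simplices of determinant $\pm1$. The pyramids $Q,uQ,\dots,u^{p-1}Q$ dissect $Q'=\diag(1,p,1,\dots,1)Q$. The matrix $A$ is invertible by (b), and \eqref{eq:shear} and \eqref{eq:linear} give
\[
\Theta(AQ')=p\,\Theta(AQ)=\Theta(pAQ).
\]
By (b) and Proposition~\ref{prop:small}, the left side is $\pm(d-1)\chi(1)$ and the right side is $\pm(d-1)\chi(p^{d-1})=0$. So $p$ divides $d-1$, which is absurd. Hence $G$ is $p$-adically discrete.

Finally, let $d\le3$, so that $d=p$, and suppose that $g\in G$ has order $p$. We find a simplex $\Delta$ with vertices in $\A^d$ and determinant $\pm1$ such that translates of $\Delta,g\Delta,\dots,g^{p-1}\Delta$ dissect a prism over a simplex. If $d=2$ and $g=-1$, any such triangle will do. Otherwise the eigenvalues of $g$ are all the $p$-th roots of unity. Then $g$ cyclically permutes a basis $x,gx,\dots,g^{d-1}x$ of $\A^d$, which we scale to have determinant $\pm1$. As in Hill's construction \cite{Hil96}, put $y_0=0$ and $y_{i+1}=x+gy_i$, so that $y_{i+d}=y_i+y_d$. The simplices $(y_i,\dots,y_{i+d})$ with $0\le i<d$ form the staircase triangulation of a prism, and we take $\Delta=(y_0,\dots,y_d)$.

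Shrinking the prism by the factor $p$ and applying Proposition~\ref{prop:product}, we get $\Theta(\Delta)=p\,\Theta(\Delta/p)=0$. But $\Theta(\Delta)=1/p$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}

It remains to produce a counting invariant from property $(\mathrm S_p)$. This is a duality argument of the kind used in Hadwiger's formal criterion for equidecomposability \cite{Had57}.

\begin{proposition}\label{prop:duality}
Let $G\subseteq\SL_d^\pm(\R)$ have property $(\mathrm S_p)$ for polytopes homeomorphic to a ball. Then $G$ preserves a counting invariant.
\end{proposition}

\begin{proof}
The standard equidissection of the cube shows that $p\mid d!$. Let $J\subseteq\Pi(\R^d)$ be the subgroup generated by the parallelepipeds and the elements $[gQ]-[Q]$ with $g\in G$.

We first check that a polytope $P$ with $[P]\in J$ is $G$-balanced. Using ($\Pi1$) and comparing volumes, write $[P]=[C]+\sum_j([g_jQ_j]-[Q_j])$ with $C$ a cube. Subdividing the $Q_j$, we may assume that $\vol Q_j<\vol P$. With the help of a fine grid, cut out of $P$ some pieces whose translates form $g_1Q_1$, and reassemble them elsewhere into a translate of $Q_1$. Repeat this for each $j$. The resulting polytope has class $[C]$, and ($\Pi1$) applies.

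Since $\Q/\Z$ is divisible, it suffices to show that the values prescribed for a counting invariant are consistent in $\Pi(\R^d)/J$. Suppose not. Then there are simplices $\Delta_j$ with $r_j=d!\vol\Delta_j\in R$ and signs $\varepsilon_j$ such that
\[
\sum_j\varepsilon_j[\Delta_j]\in J,\qquad\sum_j\varepsilon_jr_j\notin pR.
\]
Let $m$ be a common denominator of the $r_j$ that is prime to $p$. Cut $\Delta_j$ into $mr_j$ simplices of volume $v=1/(m\,d!)$. Every simplex belongs to an equidissection of a parallelepiped into $d!$ simplices. So, modulo $J$, a simplex with a minus sign may be replaced by $d!-1$ simplices with plus signs. We obtain $n$ simplices of volume $v$ whose sum lies in $J$, with $p\nmid n$.

We join these simplices into a ball. Choose a vector $e$ parallel to none of their facets, and a hyperplane $H$ parallel to $e$. To each simplex attach two long thin parallelepipeds, pointing outwards in the directions $e$ and $-e$. Each of these arms has its base in the relative interior of a facet, has two facets parallel to $H$, and has volume a multiple of $d!\,v$. Place the resulting bodies in a row. Let the forward arm of each touch the backward arm of the next along part of a facet parallel to $H$, near the far ends of both arms. If the arms are long enough, there are no other contacts.

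The union $P$ is a ball with $[P]\in J$, so it is $G$-balanced. It has an equidissection in which the number of simplices is congruent to $n$ modulo $d!$, and hence is not divisible by $p$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Combine Proposition~\ref{prop:duality} with Theorem~\ref{thm:counting}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:plane}]
Part (i) is the case $d=p=2$ of Theorems~\ref{thm:main} and~\ref{thm:converse}.

For (ii), property $(\mathrm S_2)$ is invariant under conjugation in $\GL_2(\R)$, by ($\Pi1$). We may therefore assume that $g$ is $\pm1$ or a companion matrix, so that its entries lie in $\Q(\tau)$, where $\tau=\tr g$. If $\tau$ is not integral over $\Z_{(2)}$, then $\Q(\tau)$ embeds into a finite extension of $\Q_2$ with $\nu(\tau)<0$. Then $\nu(\tr g^n)=|n|\nu(\tau)$ for $n\ne0$. So $\langle g\rangle$ is infinite cyclic and discrete, and Theorem~\ref{thm:main} applies. If $\tau$ is integral over $\Z_{(2)}$, then $\langle g\rangle$ is bounded at every place above $2$, so it is discrete there only if it is finite. By (i), it then has property $(\mathrm S_2)$ exactly when $g$ has finite odd order.
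\end{proof}

\begin{thebibliography}{GvdP80}

\bibitem[Bri88]{Bri88} M.~Brion, Points entiers dans les poly\`edres convexes, \emph{Ann. Sci. \'Ecole Norm. Sup.} 21 (1988), 653--663.

\bibitem[GvdP80]{GvdP80} L.~Gerritzen and M.~van der Put, \emph{Schottky Groups and Mumford Curves}, Lecture Notes in Math. 817, Springer, 1980.

\bibitem[Had57]{Had57} H.~Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und Isoperimetrie}, Springer, 1957.

\bibitem[HG51]{HG51} H.~Hadwiger and P.~Glur, Zerlegungsgleichheit ebener Polygone, \emph{Elem. Math.} 6 (1951), 97--106.

\bibitem[Hil96]{Hil96} M.~J.~M. Hill, Determination of the volumes of certain species of tetrahedra without employment of the method of limits, \emph{Proc. London Math. Soc.} 27 (1896), 39--53.

\bibitem[JT78]{JT78} B.~Jessen and A.~Thorup, The algebra of polytopes in affine spaces, \emph{Math. Scand.} 43 (1978), 211--240.

\bibitem[Kra26]{Kra26} D.~Krachun, A proof of Stein's equidissection conjecture, arXiv:2611.20240, 2026.

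\bibitem[KS14]{KS14} B.~Kahn and F.~Sun, On universal modular symbols, arXiv:1407.0475, 2014.

\bibitem[Law91]{Law91} J.~Lawrence, Polytope volume computation, \emph{Math. Comp.} 57 (1991), 259--271.

\bibitem[LS76]{LS76} R.~Lee and R.~H. Szczarba, On the homology and cohomology of congruence subgroups, \emph{Invent. Math.} 33 (1976), 15--53.

\bibitem[Mea79]{Mea79} D.~G. Mead, Dissection of the hypercube into simplexes, \emph{Proc. Amer. Math. Soc.} 76 (1979), 302--304.

\bibitem[Mon70]{Mon70} P.~Monsky, On dividing a square into triangles, \emph{Amer. Math. Monthly} 77 (1970), 161--164.

\bibitem[Mon90]{Mon90} P.~Monsky, A conjecture of Stein on plane dissections, \emph{Math. Z.} 205 (1990), 583--592.

\bibitem[Pra02]{Pra02} I.~Praton, Cutting polyominos into equal-area triangles, \emph{Amer. Math. Monthly} 109 (2002), 818--826.

\bibitem[Rud12]{Rud12} D.~Rudenko, On equidissection of balanced polygons, arXiv:1206.4591, 2012.

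\bibitem[Rud14]{Rud14} D.~Rudenko, A property of trivalent graphs related to equidissections, arXiv:1411.0285, 2014, revised 2025.

\bibitem[Sah79]{Sah79} C.-H. Sah, \emph{Hilbert's Third Problem: Scissors Congruence}, Pitman, 1979.

\bibitem[Ste99]{Ste99} S.~Stein, Cutting a polyomino into triangles of equal areas, \emph{Amer. Math. Monthly} 106 (1999), 255--257.

\bibitem[Ste00]{Ste00} S.~Stein, A generalized conjecture about cutting a polygon into triangles of equal areas, \emph{Discrete Comput. Geom.} 24 (2000), 141--145.

\bibitem[\'Swi58]{Swi58} S.~\'Swierczkowski, On a free group of rotations of the Euclidean space, \emph{Indag. Math.} 20 (1958), 376--378.

\end{thebibliography}

\end{document}
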